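# Two-sided a posteriori error estimates for BDF methods of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Galerkin discretizations of parabolic equations by backward differentiation formulas (BDF) of arbitrary and varying order, with variable steps and changing spaces. We prove upper error bounds in $L^\infty(L^2)\cap L^2(H^1)$ and in $L^\infty(H^1)\cap H^1(L^2)$ without any restriction on the steps. For bounded step ratios, we construct an estimator that is equivalent to the error in the first norm, up to the initial error and higher-order data oscillation. It combines indicators that are local in time with one auxiliary backward Euler run, for which a mesh of size $\sqrt\tau$ suffices. On a fixed mesh with $h^2\lesssim\tau$, we also obtain an equivalent estimator in the second norm.

## 1. Introduction

### Previous results

Karch [6] considers the heat equation on a fixed finite element mesh. He bounds the error of the piecewise polynomial interpolant of the BDF($k$) solution in the two norms above, for variable steps if $k\le3$ and for constant steps if $k=4$. The residual is computed separately for each order. There are no lower bounds, and the optimal order of the estimators is confirmed numerically. Estimates for BDF(2) go back to [1, 14]. Dörfler and Karch [2] steer a variable-order BDF method by predictor–corrector differences, but the error bound they rely on is for $k=2$.

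For fully discrete one-step methods, several lower bounds are known.

- Verfürth [12] and Ern, Smears and Vohralík [3] prove two-sided bounds in the stronger norm of $L^2(H^1)\cap H^1(H^{-1})$.
- In $L^2(H^1)$, the spatial estimator is bounded by the error plus a temporal estimator [8, 4]. The condition in [4] is $h^2\lesssim\tau$.
- Georgoulis and Makridakis [5] prove lower bounds in the elliptic reconstruction framework.
- For backward Euler, Smears [11] proves efficiency in the energy norm for the average of the piecewise constant and piecewise linear reconstructions. He assumes a fixed mesh, $h^2\lesssim\tau$, and an $H^1$-stable $L^2$-projection. He also shows that the usual temporal estimator is not efficient for either reconstruction alone.

### New results

We estimate the error of the same interpolant as [6], in the same norms.

1. **Upper bounds for every order** (Proposition 2). Bounds in both norms hold for arbitrary orders, steps and spaces, all of which may change at every step.
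2. **Two-sided bounds in $L^\infty(L^2)\cap L^2(H^1)$, and in $L^2(H^1)$ alone** (Theorem A). No relation between the computational meshes and the steps is needed, and no stability of the $L^2$-projection. The lower bound only needs bounded growth of the steps. To my knowledge this is new even for backward Euler.
3. **Efficiency of the predictor–corrector difference** (Theorem B). This classical indicator is a lower bound for the error in both norms, locally in time and for every order. If $h^2\lesssim\tau$, it yields a simpler equivalent estimator.
4. **Two-sided bounds in $L^\infty(H^1)\cap H^1(L^2)$** (Theorem C), for every order, on a fixed mesh with $h^2\lesssim\tau$ and under $H^2$-regularity.

Theorems B and C assume bounded step ratios, but the bound may be arbitrarily large. Stability of the BDF method is never used. Our temporal data oscillation has order $k+1$, whereas that of [6] has order $k$, like the error. Section 8 shows that the estimators of [6] do not satisfy our lower bounds.

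We use the elliptic reconstruction of [7] and Verfürth's bubble function technique [13]. Estimating a global error by solving the error equation with a cheap method is a classical idea for ODEs, where it is justified asymptotically [10]. Here we prove a non-asymptotic equivalence, uniform in the operator and the final time.

## 2. Setting and upper bounds

Let $V\subset H$ be real Hilbert spaces with dense and compact embedding. Their inner products are $a(\cdot,\cdot)$ and $(\cdot,\cdot)$, and $A:V\to V'$ is the operator of $a$. In an $H$-orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i>0$, put $\|v\|_s^2=\sum_i\lambda_i^sv_i^2$. For $s=-1,0,1$ these are the norms of $V'$, $H$ and $V$. The heat equation corresponds to $V=H_0^1(\Omega)$, $H=L^2(\Omega)$ and $A=-\Delta$.

Write $\|v\|_{s,I}^2=\int_I\|v\|_s^2\,dt$ and $J=(t_0,T)$. The two norms of [6] are
$$
\|v\|_E^2=\sup_J\|v\|_0^2+\|v\|_{1,J}^2,\qquad
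\|v\|_S^2=\sup_J\|v\|_1^2+\|v'\|_{0,J}^2 .
$$
If $v'+Av=\psi$, the standard energy estimates give
$$
\|v\|_E\le\sqrt2\,\big(\|v(t_0)\|_0+\|\psi\|_{-1,J}\big),\qquad
\|v\|_S\le\sqrt2\,\big(\|v(t_0)\|_1+\|\psi\|_{0,J}\big).
\tag{2.1}
$$
The same estimates hold on subintervals.

### The method

Fix $k\ge1$ and orders $k_n\in\{1,\dots,k\}$ for $1\le n\le N$. Put $n_0=1-k_1$ and assume $n-k_n\ge n_0$. Take nodes $t_{n_0}<\dots<t_N=T$, and set $\tau_n=t_n-t_{n-1}$ and $I_n=(t_{n-1},t_n]$. Starting values $u^{n_0},\dots,u^0\in V$ are given. Thus our $t_0$ is the $t_{k-1}$ of [6], and a self-starting run has $n_0=0$.

Let $f\in C([t_{n_0},T];V')$, and let $u$ solve $u'+Au=f$ on $J$ with $u(t_0)\in H$. In statements involving $\|\cdot\|_S$ or $H$-norms of $u'$, we also assume that $f$ is continuous in $H$ and that $u(t_0)\in V$.

For a sequence $w=(w^m)$, let
$$
L_nw=\sum_{j=0}^{k_n}\ell_{n,j}\,w^{n-j}
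$$
be its Lagrange interpolation polynomial at $t_n,\dots,t_{n-k_n}$. Let $P_n$ and $F_n$ be these polynomials for the sequences $(u^m)$ and $(f(t_m))$. Given finite-dimensional spaces $V_n\subset V$, the BDF method determines $u^n\in V_n$ by
$$
(P_n'(t_n),\chi)+a(u^n,\chi)=\langle f(t_n),\chi\rangle\qquad(\chi\in V_n,\ n\ge1).
\tag{2.2}
$$

Set $U=P_n$ on $I_n$, $e=u-U$, and
$$
r_n=F_n-P_n'-AP_n .
$$
Dropping the subscript $n$ always denotes the corresponding piecewise function on $J$. For example, $r=r_n$ and $Lw=L_nw$ on $I_n$. Since $U$ is continuous,
$$
e'+Ae=r+f-F.
\tag{2.3}
$$

We use the resolvents and norms
$$
B_n=(\tau_n^{-1}+A)^{-1},\qquad |||v|||_n^2=\tau_n^{-1}\|v\|_0^2+\|v\|_1^2 .
$$
Note that $\|B_nv\|_s\le\tau_n\|v\|_s$.

### The residual

Put $P_m=P_1$ for $m\le0$, and define
$$
D_m=P_m-P_{m-1},\qquad \sigma^m=f(t_m)-P_m'(t_m)-Au^m .
$$
Then $D_m=0$ for $m\le1$. By (2.2), $\sigma^m$ vanishes on $V_m$ for $m\ge1$.

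If $n\ge2$ and $k_n-k_{n-1}\in\{0,1\}$, then
$$
D_n=\ell_{n,0}\,\big(u^n-P_{n-1}(t_n)\big).
$$
So $D_n$ is the predictor–corrector difference of Milne's device, multiplied by a scalar polynomial.

**Lemma 1.** For every $n\ge1$,
$$
r_n=L_n\sigma-\rho_n,\qquad
\rho_n:=\sum_{j=1}^{k_n}\ell_{n,j}\sum_{m=n-j+1}^{n}D_m'(t_{n-j}).
$$

*Proof.* Both sides have degree at most $k_n$. For $n-k_n\le i\le n$,
$$
r_n(t_i)=f(t_i)-P_n'(t_i)-Au^i=\sigma^i-(P_n-P_i)'(t_i),
\tag{2.4}
$$
and $P_n-P_i=D_{i+1}+\dots+D_n$. Hence both sides agree at $k_n+1$ points. ∎

The starting residuals need not vanish on any discrete space, so we split them. Put $m_*=\max(m,1)$. By (2.4), $\sigma^m=r_{m_*}(t_m)$. Let $x^m\in V_{m_*}$ be the unique element for which
$$
g^m:=\sigma^m-(\tau_{m_*}^{-1}+A)x^m\quad\text{vanishes on }V_{m_*}.
\tag{2.5}
$$
For $m\ge1$ we simply have $x^m=0$ and $g^m=\sigma^m$. Define
$$
\delta^m=x^m+A^{-1}g^m,\qquad
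\eta_{\rm st}^2=\sum_{m=n_0}^0|||x^m|||_1^2 .
$$
The function $A^{-1}g^m$ is the Galerkin error of an elliptic problem, so elliptic a posteriori estimators apply to it.

**Proposition 2.** For arbitrary orders, steps and spaces,
$$
\|e\|_E\le\sqrt2\,\Big(\|e(t_0)\|_0+\|L\sigma\|_{-1,J}+\|\rho\|_{-1,J}+\|f-F\|_{-1,J}\Big)
$$
and
$$
\|e\|_S\le\|L\delta\|_S+\sqrt2\,\Big(\|e(t_0)-\delta^0\|_1+\|(L\delta)'\|_{0,J}+\|\rho-\tau_1^{-1}Lx\|_{0,J}+\|f-F\|_{0,J}\Big).
$$

*Proof.* The first bound follows from (2.1), (2.3) and Lemma 1. For the second, note that $\sigma^m=A\delta^m+\tau_1^{-1}x^m$ and that $L\delta$ is continuous. Hence $v=e-L\delta$ satisfies
$$
v'+Av=\tau_1^{-1}Lx-\rho-(L\delta)'+f-F,
$$
and (2.1) applies. ∎

## 3. Two-sided estimates

Fix $\gamma\ge1$. We say that a finite-dimensional space $Z\subset V$ *resolves step $n$* if
$$
\min_{\chi\in Z}|||\varphi-\chi|||_n\le\gamma\|\varphi\|_1\qquad(\varphi\in V).
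\tag{3.1}
$$
For the heat equation, the Scott–Zhang operator $\mathcal I_h$ on a shape-regular mesh satisfies $\|\varphi-\mathcal I_h\varphi\|_0\le Ch_{\max}\|\varphi\|_1$ and $\|\mathcal I_h\varphi\|_1\le C\|\varphi\|_1$ [9]. Thus every conforming Lagrange space with $h_{\max}^2\le c\tau_n$ resolves step $n$. The constant $\gamma$ depends only on $c$, the dimension and shape regularity.

Choose auxiliary spaces $Z_n$ such that $Z_n$ resolves step $n$. They need not be related to each other or to the $V_n$. Linear elements of size $\sqrt{\tau_n}$ suffice, however fine $V_n$ is.

A bar denotes the mean over $I_n$. Set $z^0=0$ and define $z^n\in Z_n$ by
$$
\tau_n^{-1}(z^n-z^{n-1},\chi)+a(z^n,\chi)=\langle\bar r_n,\chi\rangle\qquad(\chi\in Z_n).
\tag{3.2}
$$
Let $z$ be the piecewise linear interpolant of the $z^n$, and put
$$
y_n=B_nr_n .
$$
The function $y$ measures the error made within a step, and $z$ measures the accumulated error.

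**Theorem A.** Let $\varepsilon=\|e(t_0)\|_0+\|f-F\|_{-1,J}$. For arbitrary orders, steps and spaces $V_n$,
$$
\|e\|_E\le7\gamma^2\big(\|y\|_E+\|z\|_E\big)+\sqrt2\,\varepsilon .
$$
If $\kappa\ge1$ and $\tau_n\le\kappa\tau_{n-1}$ for $2\le n\le N$, then
$$
\|y\|_E+\|z\|_E\le C_k\,\gamma\sqrt\kappa\,\big(\|e\|_E+\varepsilon\big),
$$
where $C_k$ depends only on $k$. Both bounds remain true with $\|\cdot\|_{1,J}$ in place of $\|\cdot\|_E$ throughout.

For the next two theorems we assume
$$
\kappa^{-1}\le\tau_n/\tau_{n-1}\le\kappa\qquad(n_0+2\le n\le N).
\tag{R}
$$
The symbol $\lesssim$ hides constants depending only on $k$, $\kappa$ and $\gamma$. Put $\omega_1=I_1$ and $\omega_n=I_{n-1}\cup I_n$ for $n\ge2$, and define
$$
\operatorname{osc}_{s,n}=\|f-F_n\|_{s,\omega_n},\qquad
\operatorname{osc}_s^2=\sum_{n=1}^N\operatorname{osc}_{s,n}^2 .
$$
For constant order $k$ and $f$ smooth in time, $\operatorname{osc}_s=O(\max_n\tau_n^{k+1})$.

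**Theorem B.** Assume (R).

(a) For arbitrary spaces $V_m$ and every $n\ge2$,
$$
\begin{aligned}
\|D\|_{1,I_n}&\lesssim\|e\|_{1,\omega_n}+\operatorname{osc}_{-1,n},\\
\sup_{I_n}\|D\|_0&\lesssim\sup_{\omega_n}\|e\|_0+\operatorname{osc}_{-1,n},\\
\|D'\|_{0,I_n}&\lesssim\|e'\|_{0,\omega_n}+\operatorname{osc}_{0,n}.
\end{aligned}
$$

(b) If $n\ge1$ and $V_n$ resolves step $n$, then
$$
\tau_n^{1/2}\|\sigma^n\|_{-1}\lesssim\|e\|_{1,I_n}+\operatorname{osc}_{-1,n}.
$$

(c) Suppose that $V_n$ resolves step $n$ for every $n\ge1$, and set
$$
\eta_E^2=\|D\|_E^2+\|z\|_E^2+\sum_{m=n_0}^N\tau_{m_*}\|g^m\|_{-1}^2+\tau_1\eta_{\rm st}^2 .
$$
Then
$$
\|e\|_E\lesssim\eta_E+\|e(t_0)\|_0+\operatorname{osc}_{-1},\qquad
\eta_E\lesssim\|e\|_E+\operatorname{osc}_{-1}.
$$

In contrast to the $L^2(H^1)$ lower bounds of [8, 4], no temporal estimator occurs on the right of (b).

For the last theorem, consider the heat equation on a bounded Lipschitz polytope on which $\|\varphi\|_{H^2}\le C_\Omega\|\Delta\varphi\|_0$ holds for all $\varphi\in V$ with $\Delta\varphi\in H$. Convex polytopes have this property. Let all $V_n$ equal the Lagrange space $V_h$ of degree $p$ on a conforming, shape-regular simplicial mesh, and let the starting values lie in $V_h$.

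Elementwise integration by parts writes every linear combination $g$ of the $g^m$ as
$$
\langle g,\varphi\rangle=\sum_K\int_KR_K\varphi+\sum_\Gamma\int_\Gamma R_\Gamma\varphi .
$$
Here $K$ runs over the elements and $\Gamma$ over the interior faces, and each $R_\Gamma$ is a polynomial of degree at most $p$. Let $\Omega_\Gamma$ be the union of the two elements at $\Gamma$, and let $h_K$ and $h_\Gamma$ be the diameters of $K$ and $\Omega_\Gamma$. The usual $L^2$ residual estimator is
$$
\mu(g)^2=\sum_Kh_K^4\|R_K\|_{L^2(K)}^2+\sum_\Gamma h_\Gamma^3\|R_\Gamma\|_{L^2(\Gamma)}^2 .
$$
Since $g$ vanishes on $V_h$, the standard duality argument [13] gives
$$
\|A^{-1}g\|_0\le C\mu(g).
\tag{3.3}
$$
Let $\pi$ be the elementwise $L^2$-projection onto polynomials of degree $p$, and let $h|_K=h_K$.

**Theorem C.** In this setting assume (R), and put
$$
\eta_S^2=\|D'\|_{0,J}^2+\max_m\|g^m\|_{-1}^2+\sum_{m>n_0}\tau_m^{-1}\mu(g^m-g^{m-1})^2+\eta_{\rm st}^2,
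$$
$$
\operatorname{osc}_h^2=\sum_{m>n_0}\tau_m^{-1}\big\|h^2(1-\pi)\big(f(t_m)-f(t_{m-1})\big)\big\|_0^2 .
$$
Then
$$
\|e\|_S\lesssim\eta_S+\|e(t_0)\|_1+\operatorname{osc}_0 .
$$
If $h_{\max}^2\le c\tau_n$ for all $n\ge1$, then also
$$
\eta_S\lesssim\|e\|_S+\operatorname{osc}_0+\operatorname{osc}_h .
$$
Here the constants may also depend on $p$, $c$, $C_\Omega$, the dimension and shape regularity.

## 4. Two lemmas

The first lemma gives inverse inequalities for solutions with polynomial forcing. Their constants do not depend on $A$.

**Lemma 3.** Let $I=(\alpha-\tau,\alpha)$ and $\alpha\le\beta\le\alpha+\kappa\tau$. Let $Q$ be a $V'$-valued polynomial of degree at most $k$, and let $w'+Aw=Q$ on $(\alpha-\tau,\beta)$. Then, for $s\in\{0,1\}$,
$$
\sup_I\|(\tau^{-1}+A)^{-1}Q\|_s+\sup_{[\alpha,\beta]}\|w\|_s\le C(k,\kappa)\,\tau^{-1/2}\|w\|_{s,I}.
$$
The same holds with $(w',Q')$ in place of $(w,Q)$.

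*Proof.* It suffices to treat one eigencomponent: afterwards square, multiply by $\lambda_i^s$ and sum. By scaling we may assume that $I=(0,1)$ and that $w'+\lambda w=Q$ is a scalar equation with $\lambda>0$.

Let $b(t)=t(1-t)$, and let $\|\cdot\|$ be the norm of $L^2(0,1)$. Integration by parts gives
$$
\int_0^1bQ^2=\int_0^1w\,\big(\lambda bQ-(bQ)'\big)\le C(1+\lambda)\|w\|\,\|Q\| .
$$
All norms on the polynomials of degree at most $k$ are equivalent, so
$$
M:=\max_{[0,1+\kappa]}|Q|\le C(1+\lambda)\|w\| .
$$
This bounds the first term.

Choose $\xi\in[0,1]$ with $|w(\xi)|\le\|w\|$. For $t\in[1,\beta]$, variation of constants from $\xi$ gives
$$
|w(t)|\le|w(\xi)|+M\min(1+\kappa,\lambda^{-1}).
$$
Since $(1+\lambda)\min(1+\kappa,\lambda^{-1})\le2+\kappa$, this bounds the second term.

Finally, each eigencomponent is smooth and satisfies $w''+\lambda w'=Q'$. So the argument also applies to $(w',Q')$. ∎

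When $\beta=\alpha$, we may take $\kappa=1$, and the constant depends only on $k$.

**Lemma 4.** Let $Z$ resolve step $n$, and let $\psi\in V'$. Let $x\in Z$ be such that $g=\psi-(\tau_n^{-1}+A)x$ vanishes on $Z$. Then
$$
|||x|||_n\le|||B_n\psi|||_n,\qquad
|||B_n\psi-x|||_n\le\|g\|_{-1}\le\gamma^2\|B_n\psi\|_1 .
$$

*Proof.* The element $x$ is the orthogonal projection of $B_n\psi$ onto $Z$ for the norm $|||\cdot|||_n$. This gives the first inequality.

Next, $B_n\psi-x=B_ng$ and
$$
|||B_ng|||_n^2=\langle g,B_ng\rangle\le\|g\|_{-1}|||B_ng|||_n ,
$$
which gives the second.

By (3.1), $|||B_ng|||_n\le\gamma\|B_n\psi\|_1$. For $\varphi\in V$ and its best approximation $\chi\in Z$,
$$
\langle g,\varphi\rangle=\langle g,\varphi-\chi\rangle\le|||B_ng|||_n\,|||\varphi-\chi|||_n\le\gamma^2\|B_n\psi\|_1\|\varphi\|_1 .
$$
This gives the third. ∎

## 5. Proof of Theorem A

Let $\hat e$ solve $\hat e'+A\hat e=r$ with $\hat e(t_0)=0$. By (2.1) and (2.3),
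$$
\|e-\hat e\|_E\le\sqrt2\,\varepsilon .
$$
It therefore suffices to prove the bounds for $\hat e$, with $\varepsilon$ omitted.

### Upper bound

On $I_n$ put $G_n=\bar r_n-z'-Az^n$. By (3.2), Lemma 4 applies with $\psi=\bar r_n+\tau_n^{-1}z^{n-1}$, $x=z^n$ and $g=G_n$. It yields
$$
\|G_n\|_{-1}\le\gamma^2\|\bar y_n+\tau_n^{-1}B_nz^{n-1}\|_1\le\gamma^2\big(\|\bar y_n\|_1+\|z^{n-1}\|_1\big).
\tag{5.1}
$$
Since $z$ is linear on $I_n$,
$$
\|z\|_{1,I_n}^2=\frac{\tau_n}3\Big(\|z^{n-1}\|_1^2+a(z^{n-1},z^n)+\|z^n\|_1^2\Big),\qquad
\|z^n-z\|_{1,I_n}^2=\frac{\tau_n}{3}\|z^n-z^{n-1}\|_1^2 .
$$
Consequently,
$$
\tau_n^{1/2}\|z^{n-1}\|_1\le2\|z\|_{1,I_n},\qquad
\|z^n-z\|_{1,I_n}\le2\|z\|_{1,I_n}.
\tag{5.2}
$$

To treat the mean-free part of the residual, define on $I_n$
$$
q(t)=\tau_n^{-1}\int_{t_{n-1}}^t(y_n-\bar y_n)\,d\xi
=\tau_n^{-1}\int_{I_n}\Big(\mathbf 1_{\{\xi<t\}}-\frac{t-t_{n-1}}{\tau_n}\Big)y_n(\xi)\,d\xi .
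$$
The function $q$ vanishes at all nodes, so $q\in H^1(J;V)$. The kernel in parentheses has $L^2(I_n)$-norm at most $\frac12\tau_n^{1/2}$. Hence
$$
\sup_{I_n}\|q\|_s\le\tfrac12\tau_n^{-1/2}\|y\|_{s,I_n}\qquad(s=0,1).
\tag{5.3}
$$

We have
$$
r_n-\bar r_n=(\tau_n^{-1}+A)(y_n-\bar y_n)=q'+A(y_n-\bar y_n).
$$
Thus $w=\hat e-z-q$ satisfies $w(t_0)=0$ and
$$
w'+Aw=G_n+A\big(y_n-\bar y_n-q+z^n-z\big)\qquad\text{on }I_n .
$$
Both $\|\bar y_n\|_{1,I_n}$ and $\|y_n-\bar y_n\|_{1,I_n}$ are at most $\|y\|_{1,I_n}$. By (5.1)–(5.3),
$$
\|w'+Aw\|_{-1,J}\le\big(\gamma^2+\tfrac32\big)\|y\|_{1,J}+(2\gamma^2+2)\|z\|_{1,J}.
$$
Now (2.1) gives
$$
\|w\|_E\le4\sqrt2\,\gamma^2\big(\|y\|_{1,J}+\|z\|_{1,J}\big).
$$
By (5.3), the norm of $q$ is at most half that of $y$, both in $\|\cdot\|_E$ and in $\|\cdot\|_{1,J}$. Since $\hat e=w+z+q$ and $4\sqrt2+1<7$, the upper bound follows in both norms.

### Lower bound

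Put $\hat e^n=\hat e(t_n)$. Lemma 3 on $I_n$ gives
$$
\sup_{I_n}\|y\|_s+\|\hat e^n\|_s\le C_k\tau_n^{-1/2}\|\hat e\|_{s,I_n}\qquad(s=0,1).
\tag{5.4}
$$
This proves the required bounds for $y$. It also shows that $\hat e^n\in V$.

It remains to bound $z$. Let $\bar e_n$ be the mean of $\hat e$ over $I_n$, and put $\theta^n=\hat e^n-z^n$, so that $\theta^0=0$. Integrating the equation for $\hat e$ over $I_n$ and subtracting $\tau_n$ times (3.2) gives
$$
(\theta^n-\theta^{n-1},\chi)+\tau_na(\bar e_n-z^n,\chi)=0\qquad(\chi\in Z_n).
\tag{5.5}
$$
By (3.1) and (5.4), we can write $\hat e^n=\zeta^n+\nu^n$ with $\zeta^n\in Z_n$ and
$$
\|\nu^n\|_0^2+\tau_n\|\nu^n\|_1^2\le\gamma^2\tau_n\|\hat e^n\|_1^2\le C_k\gamma^2\|\hat e\|_{1,I_n}^2 .
\tag{5.6}
$$

Take $\chi=\zeta^n-z^n=\theta^n-\nu^n$ in (5.5). Completing squares gives
$$
2(\theta^n-\theta^{n-1},\theta^n-\nu^n)\ge\|\theta^n\|_0^2-\|\theta^{n-1}\|_0^2-\|\nu^n\|_0^2
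$$
and
$$
2a(\bar e_n-z^n,\zeta^n-z^n)\ge\|\bar e_n-z^n\|_1^2-\|\bar e_n-\zeta^n\|_1^2 .
$$
Using (5.4), (5.6) and $\tau_n\|\bar e_n\|_1^2\le\|\hat e\|_{1,I_n}^2$, we obtain
$$
\begin{aligned}
\|\theta^n\|_0^2-\|\theta^{n-1}\|_0^2+\tau_n\|\bar e_n-z^n\|_1^2
&\le\|\nu^n\|_0^2+\tau_n\|\bar e_n-\hat e^n+\nu^n\|_1^2\\
&\le C_k\gamma^2\|\hat e\|_{1,I_n}^2 .
\end{aligned}
$$
Summation yields
$$
\max_n\|\theta^n\|_0^2+\sum_n\tau_n\|z^n\|_1^2\le C_k\gamma^2\|\hat e\|_{1,J}^2 .
$$

Finally, $\sup_J\|z\|_0\le\sup_J\|\hat e\|_0+\max_n\|\theta^n\|_0$. By convexity and $z^0=0$,
$$
\|z\|_{1,J}^2\le\sum_n\frac{\tau_n}2\big(\|z^{n-1}\|_1^2+\|z^n\|_1^2\big)\le\kappa\sum_n\tau_n\|z^n\|_1^2 .
$$
This proves the lower bound in both norms. ∎

**Remark.** The proof never uses (2.2). Theorem A therefore holds for every continuous $V$-valued piecewise polynomial $U$ and every $V'$-valued piecewise polynomial $F$, both of degree at most $k$, with $r=F-U'-AU$. This covers inexact solves, arbitrary transfers of the BDF history between meshes, and collocation methods.

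## 6. Proof of Theorem B

Under (R), any $k+1$ consecutive steps are comparable, and $|\ell_{n,j}|+\tau_n|\ell_{n,j}'|\lesssim1$ on $I_n$. Every polynomial $Q$ of degree at most $k$ satisfies
$$
\|Q(t)\|_s+\tau_n\|Q'(t)\|_s\lesssim\tau_n^{-1/2}\|Q\|_{s,I_n}\qquad\text{if }|t-t_n|\lesssim\tau_n .
\tag{6.1}
$$
Applying this to the terms $D_m'$ in the definition of $\rho_n$ gives
$$
\sup_{I_n}\|\rho_n\|_s\lesssim\tau_n^{-1/2}\sum_m\|D'\|_{s,I_m}\lesssim\tau_n^{-3/2}\sum_m\|D\|_{s,I_m},
\tag{6.2}
$$
where the sums run over $\max(2,n-k+1)\le m\le n$.

For fixed $n\ge1$, let $v$ solve $v'+Av=f-F_n$ on $\omega_n$, with $v=0$ at the left endpoint. By (2.1),
$$
\sup_{\omega_n}\|v\|_0+\|v\|_{1,\omega_n}\lesssim\operatorname{osc}_{-1,n},\qquad
\sup_{\omega_n}\|v\|_1+\|v'\|_{0,\omega_n}\lesssim\operatorname{osc}_{0,n}.
\tag{6.3}
$$

**(a)** On $\omega_n$, the function $w=u-v-P_{n-1}$ satisfies
$$
w'+Aw=F_n-P_{n-1}'-AP_{n-1},
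$$
and the right-hand side is a polynomial of degree at most $k$. Moreover,
$$
w=e-v\ \text{ on }I_{n-1},\qquad w=e-v+D_n\ \text{ on }I_n .
$$
Lemma 3 with $I=I_{n-1}$ and $\beta=t_n$ gives $\|w\|_{s,I_n}\lesssim\|w\|_{s,I_{n-1}}$, and likewise for $w'$. Therefore
$$
\|D\|_{s,I_n}\lesssim\|e-v\|_{s,\omega_n}\quad(s=0,1),\qquad
\|D'\|_{0,I_n}\lesssim\|e'-v'\|_{0,\omega_n}.
$$
Together with (6.3), and with (6.1) for the supremum, these give the three claims.

**(b)** On $I_n$ we have $(e-v)'+A(e-v)=r_n$. By Lemma 3,
$$
\sup_{I_n}\|y\|_1\lesssim\tau_n^{-1/2}\|e-v\|_{1,I_n},\qquad
\|y_n'\|_{0,I_n}\lesssim\|e'-v'\|_{0,I_n}.
\tag{6.4}
$$
Lemma 4 with $Z=V_n$, $\psi=\sigma^n$ and $x=0$ gives $\|\sigma^n\|_{-1}\le\gamma^2\|y_n(t_n)\|_1$. The claim follows from (6.3) and (6.4).

**(c)** We first prove the lower bound. Since $B_{m_*}\sigma^m=y_{m_*}(t_m)$, Lemma 4 applied to (2.5) gives
$$
\|g^m\|_{-1}\le\gamma^2\|y_{m_*}(t_m)\|_1,\qquad
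|||x^m|||_{m_*}\le|||y_{m_*}(t_m)|||_{m_*}.
\tag{6.5}
$$
By (6.1), the last two terms of $\eta_E^2$ are therefore $\lesssim\|y\|_E^2$. Theorem A bounds $y$ and $z$, and part (a) bounds $D$. Since $\|e(t_0)\|_0\le\|e\|_E$, the lower bound follows.

For the upper bound, Theorem A reduces the claim to $\|y\|_E\lesssim\eta_E$. By Lemma 1,
$$
y_n=B_nL_n\sigma-B_n\rho_n .
$$
The estimate $\|B_n\rho_n\|_s\le\tau_n\|\rho_n\|_s$ and (6.2) give $\|B\rho\|_E\lesssim\|D\|_E$.

For $n-k_n\le m\le n$, the steps $\tau_n$ and $\tau_{m_*}$ are comparable. Since $|||B_n\psi|||_n^2=\sum_i\psi_i^2/(\tau_n^{-1}+\lambda_i)$, Lemma 4 yields
$$
|||B_n\sigma^m|||_n\lesssim|||B_{m_*}\sigma^m|||_{m_*}\le|||x^m|||_{m_*}+\|g^m\|_{-1}.
$$
Hence
$$
\sup_{I_n}\|B_nL_n\sigma\|_0^2+\|B_nL_n\sigma\|_{1,I_n}^2
\lesssim\sum_{m=n-k_n}^n\tau_{m_*}\Big(|||x^m|||_{m_*}^2+\|g^m\|_{-1}^2\Big).
$$
Each index $m$ occurs for at most $k+1$ values of $n$, and $x^m=0$ for $m\ge1$. Summing over $n$ completes the proof. ∎

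## 7. Proof of Theorem C

### Upper bound

Since $(L_n\delta)'=\sum_j\ell_{n,j}'\,(\delta^{n-j}-\delta^n)$, the bounds on the Lagrange polynomials give
$$
\|L\delta\|_S^2\lesssim\max_m\|\delta^m\|_1^2+\sum_{m>n_0}\tau_m^{-1}\|\delta^m-\delta^{m-1}\|_0^2 .
$$
The right-hand side is $\lesssim\eta_S^2$, by $\delta^m=x^m+A^{-1}g^m$ and (3.3).

By (6.2), $\|\rho\|_{0,J}\lesssim\|D'\|_{0,J}$. Since $L_nx=0$ for $n>k$, we also have $\|\tau_1^{-1}Lx\|_{0,J}\lesssim\eta_{\rm st}$. Proposition 2 now gives the upper bound.

### Lower bound

The space $V_h$ now resolves every step. The term $\|D'\|_{0,J}$ is bounded by Theorem B(a). By (6.3) and (6.4),
$$
\sup_J\|y\|_1^2+\sum_{n=1}^N\|y_n'\|_{0,I_n}^2\lesssim\|e\|_S^2+\operatorname{osc}_0^2 .
\tag{7.1}
$$
Together with (6.5) and (6.1), this bounds $\max_m\|g^m\|_{-1}$.

Let $m\le0$. Since $\sigma^1$ vanishes on $V_h$, Lemma 4 applies with $\psi=\sigma^m-\sigma^1$ and $x=x^m$. Using (6.1) for $y_1$ and $y_1'$, we get
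$$
|||x^m|||_1\le|||y_1(t_m)-y_1(t_1)|||_1\lesssim\|y_1'\|_{0,I_1}+\sup_{I_1}\|y\|_1 .
$$
So (7.1) also bounds $\eta_{\rm st}$.

It remains to treat the terms with $\mu$. Let $m>n_0$ and $n=m_*$. By (2.4) and (2.5),
$$
B_n(g^m-g^{m-1})=y_n(t_m)-y_n(t_{m-1})-B_nD_m'(t_{m-1})-x^m+x^{m-1}.
$$
Here $D_m=0$ if $m\le1$, and $x^m=x^{m-1}=0$ if $m\ge2$. By (6.1) and the bounds already proved,
$$
\sum_{m>n_0}\tau_m^{-1}\|B_{m_*}(g^m-g^{m-1})\|_0^2
\lesssim\sum_{n=1}^N\|y_n'\|_{0,I_n}^2+\|D'\|_{0,J}^2+\eta_{\rm st}^2
\lesssim\|e\|_S^2+\operatorname{osc}_0^2 .
\tag{7.2}
$$

We claim that $g=g^m-g^{m-1}$ satisfies
$$
\mu(g)^2\lesssim\|B_ng\|_0^2+\sum_Kh_K^4\|(1-\pi)R_K\|_{L^2(K)}^2 .
\tag{7.3}
$$
All parts of $R_K$ except $f(t_m)-f(t_{m-1})$ are polynomials of degree at most $p$. Hence (7.2) and (7.3) finish the proof.

To prove (7.3), put $w=B_ng$. For $\varphi\in C_c^\infty(\Omega)$,
$$
\langle g,\varphi\rangle=(w,\tau_n^{-1}\varphi-\Delta\varphi),\qquad \tau_n^{-1}\le c\,h_{\max}^{-2}.
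\tag{7.4}
$$
Fix a smooth nonnegative function with compact support in the open unit ball that is positive at the origin. A *bump* on a ball is the translate and dilate of this function to that ball.

For an element $K$, take $\varphi=b_K\,\pi R_K$, where $b_K$ is the bump on the inscribed ball of $K$. Scaling and norm equivalence for polynomials give
$$
\|\pi R_K\|_{L^2(K)}^2\lesssim\int_K(\pi R_K)\varphi,\qquad
\|\varphi\|_0+h_K^2\|\Delta\varphi\|_0\lesssim\|\pi R_K\|_{L^2(K)} .
$$
Since $\int_KR_K\varphi=\langle g,\varphi\rangle$, (7.4) yields
$$
h_K^2\|R_K\|_{L^2(K)}\lesssim\|w\|_{L^2(K)}+h_K^2\|(1-\pi)R_K\|_{L^2(K)} .
\tag{7.5}
$$

For an interior face $\Gamma$, shape regularity provides a ball inside $\Omega_\Gamma$, centred at the barycentre of $\Gamma$, with radius comparable to $h_\Gamma$. Let $b_\Gamma$ be its bump. Extend $R_\Gamma$ constantly in the normal direction and take $\varphi=b_\Gamma R_\Gamma$. Then
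$$
\|R_\Gamma\|_{L^2(\Gamma)}^2\lesssim\int_\Gamma R_\Gamma\varphi,\qquad
\|\varphi\|_0+h_\Gamma^2\|\Delta\varphi\|_0\lesssim h_\Gamma^{1/2}\|R_\Gamma\|_{L^2(\Gamma)} .
$$
Since $\int_\Gamma R_\Gamma\varphi=\langle g,\varphi\rangle-\sum_{K\subset\Omega_\Gamma}\int_KR_K\varphi$, (7.4) yields
$$
h_\Gamma^{3/2}\|R_\Gamma\|_{L^2(\Gamma)}\lesssim\|w\|_{L^2(\Omega_\Gamma)}+\sum_{K\subset\Omega_\Gamma}h_K^2\|R_K\|_{L^2(K)} .
\tag{7.6}
$$
Squaring and summing (7.5) and (7.6) proves (7.3). ∎

## 8. Evaluation and two examples

**Evaluating $\eta_E$ and $\eta_S$.** The only terms that are not explicit are the elliptic residual norms $\|g^m\|_{-1}$. Any reliable and efficient elliptic estimator may replace them. On a fixed mesh, the standard residual estimator does so up to the oscillation $\|h(1-\pi)f(t_m)\|_0$ [13].

On changing meshes, the oscillation of that estimator may also contain the coarsened history. To avoid this, let $w$ be the Ritz approximation of $A^{-1}g^m$ on a shape-regular common refinement of the meshes involved. Then
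$$
\|g^m\|_{-1}^2=\|w\|_1^2+\|g^m-Aw\|_{-1}^2,
$$
and the last term is a standard residual on that refinement.

**Evaluating $\|y\|_E$.** Take $k+1$ equispaced points $\xi_{n,i}$ in $\overline{I_n}$, including the endpoints. Apply Lemma 4 with $\psi=r_n(\xi_{n,i})$ in any space that resolves step $n$, and call the results $x_{n,i}$ and $g_{n,i}$. That lemma and norm equivalence for polynomials give
$$
\|y\|_E^2\simeq\max_{n,i}\|x_{n,i}\|_0^2+\sum_{n,i}\tau_n\big(\|x_{n,i}\|_1^2+\|g_{n,i}\|_{-1}^2\big),
$$
with constants depending only on $k$ and $\gamma$. So Theorem A also needs only discrete solves and elliptic estimators. If $\tau_n\ll h^2$, these solves require a mesh finer than the computational one.

**The estimators of [6] are not efficient in our sense.** Take $\Omega=(0,1)$, quadratic elements, constant order $k$, exact starting values, and
$$
u(x,t)=t^kx(1-x).
$$
Then $U=u$, and all our estimators and oscillation terms vanish. Both estimators of [6] contain an inter-order term $\mathcal S^{(k)}$, built from norms of the $k$-th divided differences of $(u^n)$. These differences equal $x(1-x)$, so both estimators are strictly positive.

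**The auxiliary solution $z$ cannot be omitted.** Take $V=H=V_n=\mathbb R$, $A=1$, $f=0$, $J=(0,1)$ and $u^0=u(0)=1$. Use backward Euler with constant step $\tau$, so that $u^n=(1+\tau)^{-n}$. All oscillation terms and all $g^m$ vanish.

We have $r_n=u^n-P_n=O(\tau)$ on $I_n$, and $D_n(t_n)=\tau^2u^n$ for $n\ge2$. Hence $\|y\|_E$, $\|D\|_E$ and $\tau^{1/2}\eta_{\rm st}$ are all $O(\tau^2)$. However,
$$
|u(1)-u^N|\sim\tfrac12\exp(-1)\,\tau .
$$
The upper bounds of Theorems A and B(c) therefore fail without $z$.
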